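\documentclass{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\nb}{ne}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\CIM}{CIM}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof that Greedy Causal Discovery is Geometric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Many algorithms for learning a directed acyclic graph from data improve a candidate graph by adding, deleting or reversing one arrow at a time.
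Linusson, Restadh and Solus proved that these moves, and the more general edge pairs and turn pairs, give edges of the characteristic imset polytope $\CIM_p$.
They concluded that GES, GIES and MMHC are, like greedy SP, edge-walks along a convex polytope.
We give a short proof that treats all of these moves at once.
Each move changes only coordinates indexed by sets containing two given nodes $i$ and $j$.
On the face where the remaining coordinates are fixed, one inclusion--exclusion shows that a vertex in which $i$ and $j$ are adjacent is the apex of a pyramid, and so is joined to every other vertex.
The argument also gives edges that are neither edge pairs nor turn pairs.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec: intro}

A directed acyclic graph (DAG) on the node set $[p]\coloneqq\{1,\dots,p\}$ describes a family of conditional independence (CI) statements about random variables $X_1,\dots,X_p$.
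DAGs that describe the same statements are \emph{Markov equivalent}, and causal discovery asks for the Markov equivalence class (MEC) that best explains a given sample.

A common strategy is to climb a score, such as the Bayesian Information Criterion (BIC), by small changes to a candidate DAG.
The Greedy Equivalence Search (GES) \cite{C02} adds and deletes arrows, and the Greedy Interventional Equivalence Search (GIES) \cite{HB12} also reverses them.
Max-Min Hill Climbing (MMHC) \cite{TBA06} uses all three operations, after CI tests have ruled out some adjacencies.
Greedy SP \cite{SWU21} is of a different kind, being designed from the outset as a walk on the edges of a polytope.

Studen\'y, Hemmecke and Lindner \cite{SHL10} encoded each MEC by a $0/1$-vector, its \emph{characteristic imset}, so that the BIC becomes an affine function on the convex hull $\CIM_p$ of these vectors.
For the affinely equivalent polytope of standard imsets, Studen\'y, Vomlel and Hemmecke \cite{SVH10} showed that the neighbors considered by GES are joined by edges.
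Linusson, Restadh and Solus \cite{LRS23} proved that two families of pairs of DAGs, the \emph{edge pairs} and the \emph{turn pairs}, span edges of $\CIM_p$, and that these families contain the moves of GES, GIES and MMHC.
This gave their main theorem, that the four algorithms above are edge-walks.
Their proof handles the two families separately, with two weighted cost vectors for each and further arguments for the small cases.
Later work has found other edges \cite{LRS22,R23}.

We prove these results by one argument, which does not distinguish between additions, deletions and reversals.
After two elementary facts in Section~\ref{sec: prel}, we show in Section~\ref{sec: edges} that two characteristic imsets span an edge whenever they differ only on sets containing a pair of nodes that is adjacent in one of them (Theorem~\ref{thm: local pair}).
This hypothesis is evident for the moves of the algorithms, for edge pairs and for turn pairs.
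Both edge theorems of \cite{LRS23} (Corollary~\ref{cor: pairs}) and its main theorem (Theorem~\ref{thm: geometric}) follow.
The assertion about greedy SP is, here as in \cite{LRS23}, simply the definition of that algorithm.
Appendix~\ref{sec: simplex} contains a supplement that is not needed for these results: the face used in the proof is always a simplex.

Two ingredients have precedents.
Fixing the coordinates shared by two imsets is also the first step in the proofs of \cite{LRS23}.
M\"obius inversion on parent sets was used in \cite[Section~1.2]{LRS22} to show that the face of a star-like skeleton is a simplex, and Xi and Yoshida \cite{XY15} found products of simplices when the order of the nodes is fixed.
What we add is a choice of face, and of coordinates on it, for which this inversion works in an arbitrary DAG.

\section{Preliminaries}
\label{sec: prel}

We refer to \cite{Zie95} for the basic facts on polytopes.
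All DAGs have node set $[p]$.
We write $\pa_\GG(i)$ for the set of parents of $i$ in a DAG $\GG$.
The \emph{skeleton} $G$ of $\GG$ is its underlying undirected graph, and $\nb_G(i)$ is the set of nodes adjacent to $i$.
A \emph{topological order} lists the nodes so that parents precede their children.

Let $S\subseteq[p]$ with $|S|\geq 2$.
Call $h\in S$ a \emph{head} of $S$ in $\GG$ if $S\setminus\{h\}\subseteq\pa_\GG(h)$.
The \emph{characteristic imset} of $\GG$ is the vector $c_\GG\in\RR^{2^p-p-1}$ with coordinates
\[
c_\GG(S)\coloneqq
\begin{cases}
1&\text{if $S$ has a head in $\GG$,}\\
0&\text{otherwise.}
\end{cases}
\]
We denote the standard basis vectors by $e_S$.
The value $c_\GG(S)$ depends only on the subgraph induced on $S$.
It equals $1$ exactly when the last node of $S$ in a topological order is adjacent to all other nodes of $S$.
In particular, the sets of size $2$ record the skeleton, and $c_\GG(S)=1$ when $S$ is a triangle.

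Two DAGs have the same characteristic imset exactly when they are Markov equivalent, and every score equivalent and decomposable score, such as the BIC, is an affine function of $c_\GG$ \cite{SHL10}.
We need these two facts only to interpret the algorithms.

The next lemma is known \cite[Corollary~2.2.6]{L12}; it is the imset form of the Verma--Pearl criterion \cite{VP90}.
We include a direct proof.

\begin{lemma}
\label{lem: small sets}
If $c_\GG$ and $c_\HH$ agree on all sets of size $2$ and $3$, then $c_\GG=c_\HH$.
\end{lemma}

\begin{proof}
The two DAGs have the same skeleton.
Let $h$ be a head of $S$ in $\GG$, and let $k$ be the last node of $S$ in a topological order of $\HH$.
Suppose that $k$ is not adjacent to some other node $l\in S$.
Then $h\notin\{k,l\}$, and $\{h,k,l\}$ has a head in $\GG$, hence also in $\HH$.
This head can only be $h$, so $k\to h$ in $\HH$, contrary to the choice of $k$.
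Thus $k$ is a head of $S$ in $\HH$.
This shows $c_\GG\leq c_\HH$, and the reverse inequality follows by symmetry.
\end{proof}

The \emph{characteristic imset polytope} is $\CIM_p\coloneqq\conv(c_\GG\colon \GG\text{ a DAG})$.
Since it lies in the unit cube and is spanned by corners of that cube, every $c_\GG$ is a vertex.

\begin{proposition}
\label{prop: faces}
Prescribe the value $0$ or $1$ for some of the coordinates.
The points of $\CIM_p$ with these values form a face, whose vertices are the characteristic imsets with these values.
\end{proposition}

\begin{proof}
Each condition makes one of the valid inequalities $0\leq x(S)\leq 1$ tight, and an intersection of faces is a face.
\end{proof}

Prescribing coordinates of size $2$ requires or forbids adjacencies, which gives the faces of \cite[Proposition~2.4]{LRS23}.
Among them is the face $\CIM_G$ spanned by the DAGs with skeleton $G$.
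We will use a different choice.
For a DAG $\HH$ and distinct nodes $i$ and $j$, consider the face
\[
F_{ij}(\HH)\coloneqq\left\{x\in\CIM_p\colon x(S)=c_\HH(S)\text{ whenever }\{i,j\}\not\subseteq S\right\}.
\]

\section{Edges of the $\CIM$ Polytope}
\label{sec: edges}

An \emph{edge-walk} on a polytope is a sequence of vertices in which any two consecutive terms are equal or span an edge.
It is \emph{greedy} if its steps are selected by comparing the scores of vertices.
One relation between DAGs will account for all the steps on $\CIM_p$ that concern us.

\begin{definition}[Local pair]
\label{def: local pair}
Two DAGs $\GG$ and $\HH$ with $c_\GG\neq c_\HH$ form a \emph{local pair} with respect to $\{i,j\}$ if
\begin{enumerate}
\item $c_\GG(S)=c_\HH(S)$ whenever $\{i,j\}\not\subseteq S$, and
\item $i$ and $j$ are adjacent in at least one of $\GG$ and $\HH$.
\end{enumerate}
\end{definition}

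\begin{proposition}
\label{prop: moves}
Suppose that the DAG $\HH$ arises from the DAG $\GG$ by adding, deleting or reversing an arrow between $i$ and $j$.
Then either $c_\GG=c_\HH$, or $\{\GG,\HH\}$ is a local pair with respect to $\{i,j\}$.
\end{proposition}

\begin{proof}
The two DAGs induce the same subgraph on any set that omits $i$ or $j$, and at least one of them has an arrow between $i$ and $j$.
\end{proof}

\begin{theorem}
\label{thm: local pair}
Every local pair $\{\GG,\HH\}$ spans an edge $\conv(c_\GG,c_\HH)$ of $\CIM_p$.
\end{theorem}

\begin{proof}
Let the pair be local with respect to $\{i,j\}$, with $i$ and $j$ adjacent in $\HH$.
Both imsets lie in $F\coloneqq F_{ij}(\HH)$.
We will find a linear function that is $1$ at $c_\HH$ and $0$ at every other vertex of $F$.

Let $\DD$ be any DAG with $c_\DD\in F$.
Apart from the pair $\{i,j\}$, it has the same adjacencies as $\HH$.
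Hence the set
\[
N\coloneqq\left\{k\in[p]\setminus\{i,j\}\colon k\text{ is not a common neighbor of $i$ and $j$}\right\}
\]
does not depend on $\DD$.
If $\DD$ has an arrow between $i$ and $j$, let $h\in\{i,j\}$ be the node it points to, and put $A_\DD\coloneqq\pa_\DD(h)\cap N$.
No node of $N$ can be a head of a set containing $i$ and $j$.
So for $T\subseteq N$, a head of $T\cup\{i,j\}$ exists only if this arrow does, and must then be $h$.
That is,
\begin{equation}
\label{eq: key}
c_\DD(T\cup\{i,j\})=1
\quad\Longleftrightarrow\quad
\text{$i$ and $j$ are adjacent in $\DD$ and }T\subseteq A_\DD.
\end{equation}
Now define
\begin{equation}
\label{eq: ell}
\ell(x)\coloneqq\sum_{A_\HH\subseteq T\subseteq N}(-1)^{|T\setminus A_\HH|}\,x(T\cup\{i,j\}).
\end{equation}
By \eqref{eq: key} and inclusion--exclusion, $\ell(c_\DD)=1$ if $i$ and $j$ are adjacent in $\DD$ and $A_\DD=A_\HH$, and $\ell(c_\DD)=0$ otherwise.
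In the first case $c_\DD$ and $c_\HH$ agree on $\{i,j\}$ and on every set $\{i,j,k\}$: for $k\in N$ by \eqref{eq: key}, and for $k\notin N$ because the set is a triangle in both DAGs.
They agree on the other sets of size $2$ and $3$ by the definition of $F$, so $c_\DD=c_\HH$ by Lemma~\ref{lem: small sets}.

Thus $\ell$ is the desired function, and $F$ is a pyramid with apex $c_\HH$.
The apex of a pyramid is joined by an edge to every other vertex.
Explicitly, let $d$ be the affine function that counts the coordinates in which a $0/1$-vector differs from $c_\GG$.
Then $d(x)-d(c_\HH)\ell(x)$ vanishes at $c_\GG$ and $c_\HH$ and is positive at all other vertices of $F$.
So $\conv(c_\GG,c_\HH)$ is an edge of the face $F$, and therefore of $\CIM_p$.
\end{proof}

We next recall the two relations of \cite[Definitions~3.1 and~3.6]{LRS23}.

\begin{definition}[Turn pair]
\label{def: turn pair}
Let $\GG$ and $\HH$ have the same skeleton $G$, in which $i$ and $j$ are adjacent.
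Take $S_i,S_j\subseteq[p]\setminus\{i,j\}$ such that $c_\GG(T\cup\{k\})=1$ for $k\in\{i,j\}$ and all nonempty $T\subseteq S_k$, and such that $S_i\not\subseteq\nb_G(j)$ or $S_j\not\subseteq\nb_G(i)$.
The two DAGs form a \emph{turn pair} if, for some such choice,
\[
c_\HH-c_\GG=\sum_{\substack{T\subseteq S_i\\ T\not\subseteq\nb_G(j)}}e_{T\cup\{i,j\}}-\sum_{\substack{T\subseteq S_j\\ T\not\subseteq\nb_G(i)}}e_{T\cup\{i,j\}}.
\]
\end{definition}

\begin{definition}[Edge pair]
\label{def: edge pair}
Let $i$ and $j$ be distinct nodes that are not adjacent in $\GG$.
Take $S^\ast\subseteq[p]\setminus\{i,j\}$ such that $c_\GG(T\cup\{i\})=1$ for all nonempty $T\subseteq S^\ast$.
The DAGs $\GG$ and $\HH$ form an \emph{edge pair} if, for some such choice,
\[
c_\HH-c_\GG=\sum_{T\subseteq S^\ast}e_{T\cup\{i,j\}}.
\]
\end{definition}

\begin{corollary}[{\cite[Theorems~3.4 and~3.9]{LRS23}}]
\label{cor: pairs}
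Every turn pair and every edge pair spans an edge of $\CIM_p$.
For a turn pair with skeleton $G$, this is also an edge of $\CIM_G$.
\end{corollary}

\begin{proof}
In both definitions, $c_\HH-c_\GG$ is supported on sets containing $\{i,j\}$, and $i$ and $j$ are adjacent in $\HH$.
The difference is nonzero.
For an edge pair it contains the term $e_{\{i,j\}}$.
For a turn pair one of the sums is nonempty, and no terms cancel because $S_i\subseteq\nb_G(i)$.
So both are local pairs, and Theorem~\ref{thm: local pair} applies.
An edge that lies in the face $\CIM_G$ is an edge of that face.
\end{proof}

Local pairs form a strictly larger family, as the following example shows.

\begin{example}
\label{ex: paw}
On the four nodes $i,j,a,b$, let
\[
\GG=\{j\to i,\ a\to i,\ i\to b,\ a\to b\},\qquad
\HH=\{j\to i,\ b\to i,\ i\to a,\ b\to a\}.
\]
In the coordinates $\{i,j\}$, $\{i,j,a\}$, $\{i,j,b\}$, $\{i,j,a,b\}$, the vertices of $F_{ij}(\HH)$ are
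\[
(0,0,0,0),\quad(1,0,0,0),\quad c_\GG=(1,1,0,0),\quad c_\HH=(1,0,1,0),\quad(1,1,1,1).
\]
Here $N=\{a,b\}$ and $A_\HH=\{b\}$, so $\ell(x)=x(\{i,j,b\})-x(\{i,j,a,b\})$.

The local pair $\{\GG,\HH\}$ is not an edge pair, since the skeletons agree.
If it were a turn pair, the distinguished nodes would be $i$ and $j$, because $c_\HH-c_\GG=e_{\{i,j,b\}}-e_{\{i,j,a\}}$.
The opposite signs would then force one of $a$ and $b$ to be adjacent to $j$, and neither is.
\end{example}

We can now prove the main theorem of \cite{LRS23}.

\begin{theorem}[{\cite[Theorem~3.10]{LRS23}}]
\label{thm: geometric}
Each of the following is a greedy edge-walk along a convex polytope:
\begin{enumerate}
\item GES,
\item GIES, when all data are observational,
\item MMHC,
\item greedy SP.
\end{enumerate}
For (1) and (2) the polytope is $\CIM_p$, and for (3) it is a face of $\CIM_p$.
\end{theorem}

\begin{proof}
A step of GES adds or deletes one arrow in some DAG of the current MEC, and passes to the MEC of the resulting DAG \cite{C02}.
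With observational data, a step of GIES does the same or reverses one arrow \cite{HB12}.
By Proposition~\ref{prop: moves} and Theorem~\ref{thm: local pair}, every such step that changes the MEC follows an edge of $\CIM_p$.

The search phase of MMHC adds, deletes or reverses one arrow at a time, among the DAGs that avoid the adjacencies excluded by its CI tests \cite{TBA06}.
These DAGs span a face of $\CIM_p$ by Proposition~\ref{prop: faces}.
As before, every step either stays at a vertex or follows an edge, which lies in this face.
(This includes the steps that do not raise the score, when MMHC is run with a tabu list.)
All three algorithms select their steps by the score, which is an affine function on $\CIM_p$.

Finally, greedy SP is defined in \cite[Section~3]{SWU21} as a search for sparser DAGs along edges of a DAG associahedron, a convex polytope constructed in \cite{MUWY18} whose vertices are labeled by DAGs.
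So (4) holds by definition.
\end{proof}

Condition (2) of Definition~\ref{def: local pair} holds in all the applications above.
With a little more work it can be dropped; the proof is in Appendix~\ref{sec: simplex}.

\begin{theorem}
\label{thm: simplex}
For every DAG $\HH$ and all distinct nodes $i$ and $j$, the face $F_{ij}(\HH)$ is a simplex.
In particular, any two distinct characteristic imsets that differ only on sets containing $\{i,j\}$ span an edge of $\CIM_p$.
\end{theorem}

\section{Discussion}
\label{sec: discussion}

The proof of Theorem~\ref{thm: geometric} uses one face and one linear function.
It never computes how a move changes the characteristic imset, so it does not need to show that reversals are turn pairs or that additions are edge pairs.
The case analysis in \cite{LRS23} is largely concerned with which node is the head of a given set.
That question disappears in \eqref{eq: key}, because the common neighbors of $i$ and $j$ have been left out of $N$.
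Nothing is lost by leaving them out, since they lie in triangles as soon as $i$ and $j$ are adjacent.

Not every edge of $\CIM_p$ lies in a face $F_{ij}(\HH)$.
For instance, the edges of \cite{R23} add several parents to one node at once.
It would be interesting to know whether a function like \eqref{eq: ell} can shorten the description of such edges, or of those found for trees in \cite{LRS22}.

\appendix

\section{Proof of Theorem~\ref{thm: simplex}}
\label{sec: simplex}

Write $F\coloneqq F_{ij}(\HH)$, and consider an affine dependence among the vertices of $F$.
If $c_\DD\in F$ and $i$ and $j$ are adjacent in $\DD$, then $F=F_{ij}(\DD)$, and \eqref{eq: ell} gives a linear function that is $1$ at $c_\DD$ and $0$ at all other vertices.
So $c_\DD$ has coefficient $0$ in the dependence.

Let $\mathcal{U}$ be the set of the remaining DAGs with imset in $F$, those in which $i$ and $j$ are not adjacent.
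They all have the same skeleton.
For $\DD\in\mathcal{U}$ we have $c_\DD(\{i,j,k\})=1$ exactly when $i\to k\leftarrow j$ in $\DD$.
Let $K$ be the set of nodes $k$ for which this happens in at least one member of $\mathcal{U}$, and put
\[
B_\DD\coloneqq\left\{k\in K\colon c_\DD(\{i,j,k\})=0\right\}.
\]
By Lemma~\ref{lem: small sets}, the set $B_\DD$ determines $c_\DD$.

We first show that $B_\DD$ is a clique.
Suppose that two nodes $k,l\in B_\DD$ are not adjacent.
On the cycle $i-k-j-l-i$, the last node in a topological order of $\DD$ is a child of both its neighbors.
It is neither $k$ nor $l$, so by symmetry we may assume that it is $i$.
Then $c_\DD(\{i,k,l\})=1$.
This coordinate is constant on $F$, and $i$ is the only possible head of $\{i,k,l\}$.
Hence $k\to i$ in every member of $\mathcal{U}$, which contradicts $k\in K$.

Next, for every clique $T\subseteq K$ and every $\DD\in\mathcal{U}$,
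\begin{equation}
\label{eq: nonadjacent}
c_\DD(T\cup\{i,j\})=0\quad\Longleftrightarrow\quad T\subseteq B_\DD.
\end{equation}
Indeed, a head of $T\cup\{i,j\}$ is a common child of $i$ and $j$, so it lies in $T\setminus B_\DD$.
Conversely, if $T$ contains a common child of $i$ and $j$, then the last node of $T\cup\{i,j\}$ in a topological order lies in $T$.
It is adjacent to all other nodes of this set, so it is a head.

Suppose now that the dependence is nontrivial.
Among the $\DD\in\mathcal{U}$ whose imset has a nonzero coefficient, choose one with $B_\DD$ maximal under inclusion.
By \eqref{eq: nonadjacent}, the affine function $1-x(B_\DD\cup\{i,j\})$ is $1$ at $c_\DD$ and $0$ at every other vertex with a nonzero coefficient.
This forces the coefficient of $c_\DD$ to be $0$, a contradiction.
So the vertices of $F$ are affinely independent.
\qed

\end{document}
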